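\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\calh}{\mathcal H}
\newcommand{\calf}{\mathcal F}
\newcommand{\call}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\pcom}{{}^{\wedge}_{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1: }}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}

\title{Extensions and generators for modules over cochains}
\author{Claude}
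\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cochains on the classifying space of a finite group form a
differential graded algebra. Its bounded derived category consists of the
modules with finitely generated cohomology, and is an invariant of the
$p$-local finite group. Benson and Greenlees conjectured that this category
is generated by the cochains on a Sylow $p$-subgroup. For every prime $p$,
including $p=2$, we construct a finite solvable group for which it has no
generator at all, and not even a countable set of generators.
\end{abstract}

\maketitle

Let $k$ be a field of characteristic $p$. The cochain algebra
$C^*(G)=C^*(BG;k)$ of a finite group $G$ depends, up to quasi-isomorphism,
only on the space $BG\pcom$. Its \emph{bounded derived category}
$D^b(C^*(G))$ is the category of those objects of its derived category whose
cohomology is finitely generated over $H^*(G;k)$. We refer to \cite{GS} and
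\cite{BG} for the reasons behind this definition. A set of objects
\emph{generates} this category if no proper thick subcategory contains it.

The subject of this paper is the existence of generators. For a finitely
generated commutative algebra, the bounded derived category always has a
single generator. For $C^*(G)$ there is a natural candidate, namely $C^*(S)$
for a Sylow $p$-subgroup $S$, and Conjecture 1.7 of Benson and Greenlees
\cite{BG} asserts that it does generate. They show that this is equivalent
to a statement about representations: every $kG$-module with finitely
generated cohomology should lie in the thick subcategory of the stable
category generated by the finite dimensional modules and the modules with no
cohomology. They prove the conjecture when all centralizers of elements of
order $p$ are $p$-nilpotent. Benson and Carlson \cite{BC} prove it for
$C_{3^r}\times\Sigma_3$ at $p=3$ and for $C_2\times A_4$ at $p=2$. A version
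for compact Lie groups is studied by Peirce \cite{Pe}.

Our main result is that neither this candidate nor any other works in
general.

\begin{Th}\label{ThA}
For each prime $p$, there is a finite solvable group $G=C_p\times H$ such
that, for every field $k$ of characteristic $p$, the category $D^b(C^*(G))$
is not generated by any countable set of objects.
\end{Th}

This is proved as Theorem \ref{main}. In particular, $C^*(S)$ is not a
generator. By the implications established in \cite{BG}, all seven of
Conjectures 1.1--1.7 of that paper fail for $G$.

The construction involves extensions like those in the work of Broto, Castellana,
Grodal, Levi and Oliver \cite{BCGLO}. They single out three kinds of
extension which are reflected in coverings or fibrations of $p$-completed
classifying spaces: those of index prime to $p$, those of $p$-power index,
and central ones. Such an extension can be studied through the way in which
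its quotient acts on the classifying space of its kernel. In our
construction, each of the three kinds has its own task.

The group $H=(P\times K)\rtimes W$ is an extension of index prime to $p$, so
its cochains are the $W$-invariants in $C^*(P)\otimes C^*(K)$. The action of
$W$ ties the classes of the $p$-group $P$ to nilpotent classes of $K$. As a
result, the Koszul dual of $C^*(H)$ inherits the short relations of $P$, but
not the long ones which make $P$ finite. We arrange for it to contain an
exterior algebra on infinitely many generators. When $p=2$, this requires
divided powers, and a nilpotent class whose cube is not zero. The class is
supplied by an extension of $2$-power index, the binary octahedral group
$SL_2(3).2$. Finally, the central subgroup $C_p$ provides a polynomial
variable, with which infinitely many products in the exterior algebra can be
assembled into a single module of rank one.

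Only extensions of groups are needed for Theorem \ref{ThA}. The general
theory of \cite{BCGLO} then shows that the phenomenon persists among
$p$-local finite groups.

\begin{Th}\label{ThB}
Assume that $(S,\calf,\call)$ contains the $p$-local finite group of the
group $G$ of Theorem \ref{ThA} with $p$-power index. Then
$D^b(C^*(|\call|\pcom;k))$ is not generated by a countable set of objects.
\end{Th}

This follows from Theorem \ref{p-index}.

Section 1 contains the homological algebra which we need. In Section 2, we
show by a counting argument that a large exterior algebra in the Koszul dual
excludes countable generating sets. This is applied to extensions of groups
in Section 3. The exterior algebra is produced in Section 4, and the groups
in Section 5. Section 6 deals with extensions of $p$-power index. Our groups
are very large, and the modules are found by a general position argument
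rather than written down.

Several ingredients have precedents. Finitely presented Hopf algebras with
large abelian pieces go back to Anick \cite{An} and L\"ofwall and Roos
\cite{LR}, and the relations we use are those of Steinberg.
Lemma \ref{nilp} is in the spirit of Burklund's theorem \cite{Bu} that
coherence can be gained by passing to higher powers. Efimov \cite{Ef} found
an earlier, different pathology of differential graded modules with finite
dimensional cohomology.

\section{A review of twisted modules}

Throughout, dg algebras are associative, unital, defined over $k$, and
graded cohomologically. Brackets denote graded commutators. We call a dg
algebra $\R$ \emph{connected} if $\R^{<0}=0$, $\R^0=k$, and each $\R^n$ is
finite dimensional. For a finite group $\Gamma$, we use normalized cochains,
so that $C^*(\Gamma)$ is connected. The \emph{homotopy category} of dg
algebras, with or without a group action, is the localization at the
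quasi-isomorphisms. A morphism in this category induces a restriction
functor between derived categories, well defined up to isomorphism.

Let $z$ be a variable of degree $2$, and set $\R[z]=\R\otimes k[z]$. We write
$D^f(\R[z])$ for the derived category of those left dg modules whose
cohomology is finitely generated over $k[z]$.

Assume that $\R$ is connected, and fix a homogeneous basis $\{r_\alpha\}$ of
$\R^{>0}$. The cobar construction $\Omega\R$ on the dual of $\R$ is the free
algebra on elements $t_\alpha$ of degree $1-|r_\alpha|$. Its differential is
determined by the \emph{Maurer--Cartan equation}
\[ d\theta+\theta^2=0,\qquad\text{where}\quad
\theta=\sum_\alpha r_\alpha\otimes t_\alpha . \]
Let $\E\R=\Hom_k(B\R,k[z])$ be the convolution algebra of the bar
construction. It contains every homogeneous series $\sum_{j\ge0}a_jz^j$ with
$a_j\in\Omega\R$. Both $\Omega\R$ and $\E\R$ are contravariant in $\R$.

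A \emph{twisted module} is a right dg $\E\R$-module which is free of finite
rank as a graded module. We describe it by the matrix of its differential.
For example, an element $\xi\in\E\R$ of degree $1$ with $d\xi+\xi^2=0$
defines a twisted module of rank one. Mapping cones are given by block
triangular matrices, and a shift changes the sign of the matrix. The
following description is standard.

\begin{Prop}\label{tw}
For connected $\R$, the homotopy category of twisted modules is equivalent
to $D^f(\R[z])$, compatibly with restriction along morphisms of connected dg
algebras. The cohomology of the object associated to a twisted module $N$ is
that of $N\otimes_{\E\R}k[z]$.
\end{Prop}

\begin{proof}
A twisted module with underlying module $V\otimes\E\R$ is the same as a
strictly unital, $k[z]$-linear $A_\infty$-module structure on $V[z]$. The
complex of maps between two twisted modules is the complex of
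$A_\infty$-maps. This computes maps in the derived category, since the bar
construction $\R\otimes B\R\otimes V[z]$ is a semifree model. A semifree
object of $D^f(\R[z])$ is homotopy equivalent over $k[z]$ to a finitely
generated free complex, and its module structure can be transferred to that
complex. See \cite{Ke} and \cite{LV} for these constructions.
\end{proof}

We test twisted modules against finite dimensional representations.

\begin{Defi}
A \emph{probe} for $\R$ is a finite dimensional graded left
$\Omega\R$-module $Y$, on which the boundaries and the generators $t_\alpha$
of degree $0$ act as zero. Equivalently, it is a solution of degree $1$ of
the Maurer--Cartan equation in $\R^{\ge2}\otimes\End(Y)$.
\end{Defi}

Only finitely many words in the $t_\alpha$ act nontrivially on a probe. Upon
setting $z=1$, the action therefore extends to a ring homomorphism
$\E\R\to\End(Y)$, which kills boundaries and has the same image as
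$\Omega\R$.

The last result in this section says that a nilpotent cohomology class is
coherently nilpotent. Give $\omega$ weight one. The minimal free resolution
$\widetilde\A_N$ of the algebra $k[\omega]/\omega^{4N}$ has one generator
$u_j$ of homological degree $j$ for each $j\ge0$, corresponding to
$\mathrm{Tor}_{j+1}(k,k)$. Here $u_0=\omega$, and $u_j$ has weight $2N(j+1)$
for odd $j$ and $2Nj+1$ for even $j$. An element of weight $n$ and
homological degree $j$ has cohomological degree $n|\omega|-j$.

\begin{Lem}\label{nilp}
Let $W$ be a finite group of order prime to $p$ which acts on a dg algebra
$\C$. Let $\omega\in\C$ be a cocycle on which $W$ acts by a character
$\chi$, and assume $\omega^N$ is a coboundary. Then there is an equivariant
morphism $\widetilde\A_N\to\C$ sending $u_0$ to $\omega$, where $W$ acts in
weight $n$ by $\chi^n$.
\end{Lem}

\begin{proof}
Let $F=k\langle\omega,\tau\rangle$, where $\tau$ has weight $N$ and
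homological degree $1$, and $d\tau=\omega^N$. By averaging, there is an
equivariant morphism $F\to\C$. So it suffices to construct a bigraded
morphism $\widetilde\A_N\to F$ which fixes $\omega$.

We claim that $H_j(F)_n=0$ for all weights $n\ge(2j+1)N$. The augmentation
ideal $F\omega\oplus F\tau$ has $F\omega$ as a subcomplex, so for $n>0$ there
are exact sequences
\[ H_j(F)_{n-1}\xrightarrow{\ \cdot\omega\ }H_j(F)_n
\longrightarrow H_{j-1}(F)_{n-N}. \]
By induction on $j$, the first map is onto whenever $n>2jN$. Hence for
$n\ge(2j+1)N$ we have $H_j(F)_n=H_j(F)_{n-N}\cdot\omega^N=0$, as claimed.

For $j\ge1$, the obstruction to defining the morphism on $u_j$ lies in
$H_{j-1}(F)$, in a weight greater than $2Nj$. It thus vanishes.
\end{proof}

\section{A criterion for the absence of generators}

Let $\Lambda$ be the exterior algebra on $\eps_1,\eps_2,\dots$, where
$\eps_i^2=0$ also when $p=2$. Let $\Lambda_n$ be its quotient by the
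$\eps_i$ for $i>n$. Given a morphism $\R'\to\R$, the algebra $H^*(\Omega\R)$
acts on every probe for $\R'$.

\begin{Defi}\label{rich}
A morphism $\R'\to\R$ of connected dg algebras is \emph{rich} if there are
classes $w,\eps_1,\eps_2,\dots\in H^*(\Omega\R)$ of odd degree, and a
constant $1<\kappa<4$, with the following properties. The $\eps_i$
anticommute and have square zero, and for infinitely many $n$ there is a
probe $Y$ for $\R'$ such that:
\begin{enumerate}
\item[(i)] The image of $\Omega\R'$ in $\End(Y)$ has dimension at most
$\kappa^n$.
\item[(ii)] There is a graded surjection of $\Lambda$-modules
$Y\to\Lambda_n$.
\item[(iii)] For each homogeneous linear map $\varphi\colon Y\to Y$, there is
a probe $Y_\varphi=Y\oplus Y\vep$ for $\R'$, where $Y\vep$ is a regraded copy
of $Y$ and $\vep^2=0$. Each $a\in\Omega\R'$ acts on it as $a_0+a_1\vep$,
where $a_0$ is the action of $a$ on $Y$. Moreover $(\eps_i)_1=0$ for all
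$i$, $w_0=0$, and $w_1=\varphi$.
\end{enumerate}
\end{Defi}

The significance of the bound $\kappa<4$ is as follows. The square-zero
operators on the middle degree of $\Lambda_n$ depend on roughly $4^n$
parameters. A construction of bounded size from given generators will be
seen to fix a definite proportion of these, while having only about
$\kappa^n$ parameters with which to do so.

\begin{Prop}\label{crit}
Let $\R'\to\R$ be rich, and let $N_1,N_2,\dots$ be objects of
$D^f(\R'[z])$. Then there is $M\in D^f(\R[z])$ with $H^*(M)\cong k[z]$, whose
restriction to $\R'[z]$ does not lie in the thick subcategory generated by
the $N_i$.
\end{Prop}

\begin{proof}
We represent each $N_i$ by a fixed twisted module.

\step1 We first choose some monomials in $\Lambda$. Set $n_0=0$. For
$s=1,2,\dots$ in turn, choose $n_s>n_{s-1}$ among the integers of Definition
\ref{rich}. From the $\eps_i$ with $n_{s-1}<i\le n_s$, select two elements
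$\mu_s,\nu_s$ and a set $\Sigma_s$ of $2c_s$ others, where
\[ c_s\equiv s\pmod2\qquad\text{and}\qquad 2c_s\ge n_s-n_{s-1}-6. \]
Set $d_s=\frac12\binom{2c_s}{c_s}\ge4^{c_s}/(4c_s+2)$ and $L_s=s(2s)^s$.
Since $\kappa<4$, we can take $n_s$ so large that
\begin{equation}\label{size}
\tfrac12d_s^2>(s^2+s)\kappa^{n_s}+\log_2L_s .
\end{equation}

For each of the $2d_s$ subsets $\sigma\subseteq\Sigma_s$ of order $c_s$, set
\[ \alpha_\sigma=\mu_1\cdots\mu_{s-1}\,\nu_s\prod_{\eps\in\sigma}\eps
\qquad\text{and}\qquad
\beta_\sigma=\pm\,\nu_1\cdots\nu_{s-1}\,\mu_s
\prod_{\eps\in\Sigma_s\smallsetminus\sigma}\eps . \]
These have even degree. Choose the signs so that $\beta_\sigma\alpha_\sigma$
is a monomial $\gamma_s$ independent of $\sigma$. Then
$\beta_\sigma\alpha_\tau=0$ for distinct $\sigma,\tau\subseteq\Sigma_s$. Also
$\beta_\sigma\alpha_\tau=0$ when $\sigma\subseteq\Sigma_s$,
$\tau\subseteq\Sigma_{s'}$ and $s\ne s'$: both factors contain $\mu_s$ if
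$s<s'$, and both contain $\nu_{s'}$ if $s>s'$.

\step2 We next associate a module $M$ to any sequence of matrices
$X_s\in M_{d_s}(k)$. For a square matrix $X$, set
\[ A=\begin{pmatrix}1\\X\end{pmatrix},\qquad
B=\begin{pmatrix}-X&1\end{pmatrix},\qquad
T_X=AB=\begin{pmatrix}-X&1\\-X^2&X\end{pmatrix}. \]
Thus $BA=0$. Taking $X=X_s$, and indexing $k^{2d_s}$ by the subsets $\sigma$,
define
\[ a_{(s,j)}=\sum_\sigma\alpha_\sigma A_{\sigma j}
\qquad\text{and}\qquad
b_{(s,j)}=\sum_\sigma B_{j\sigma}\beta_\sigma\qquad(1\le j\le d_s). \]
Let $a$ be the infinite row and $b$ the infinite column with these entries.
By Step 1, the matrix $ba$ is zero in $\Lambda$.

Choose cycles in $\Omega\R$ representing $w$ and the $\eps_i$, and use them
to lift $a$ and $b$. Then $ba=dh$ for a matrix $h$ whose entries have odd
degree. We can assume that each homogeneous component of an entry of $h$
bounds a nonzero component of the corresponding entry of $ba$. Set
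\[ \xi=aw(1-hw)^{-1}b=\sum_{l\ge0}aw(hw)^lb . \]
Each entry of $a$, $b$ or $h$ which carries an index $(s,j)$ lies in degrees
at most $-s$, and $w$ has negative degree. So only finitely many terms
contribute to each degree. Writing $\Gamma=(1-hw)^{-1}$, we have
$d\Gamma=\Gamma baw\Gamma$, and hence
\[ d\xi=-aw\Gamma b\,aw\Gamma b=-\xi^2 . \]
All components of $\xi$ have odd negative degree. Multiplying the component
of degree $1-2j$ by $z^j$, we obtain a solution of degree $1$ of the
Maurer--Cartan equation in $\E\R$. Let $M$ be the resulting twisted module
of rank one. By Proposition \ref{tw}, $H^*(M)\cong k[z]$.

Now fix $s$. Let $Y$ be the probe for $n=n_s$, and let $U\subseteq\End(Y)$ be
the image of $\Omega\R'$. For $y\in Y$, consider its image in $\Lambda_n$.
Let $f(y)$ be the coefficient of $\gamma_s$ in that image, and let
$\pr(y)\in k^{2d_s}$ be the vector of coefficients of the $\alpha_\sigma$ for
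$\sigma\subseteq\Sigma_s$. Then $f(\beta_\sigma y)=\pr(y)_\sigma$. Choose a
homogeneous $y_0\in Y$ which maps to $1$, and set $\varphi(y)=f(y)y_0$.

Each factor $w$ acts on $Y_\varphi$ as a multiple of $\vep$. Hence $\xi$ acts
as $\Xi\vep$, where $\Xi(y)=\sum_jf(b_jy)\,a_jy_0$. Since
$\pr(a_{(s',j)}y_0)=0$ for $s'\ne s$, we get
\begin{equation}\label{TX}
\pr\circ\,\Xi=T_{X_s}\circ\pr .
\end{equation}
Note that $Y_\varphi$ and $\pr$ do not depend on the choice of the matrices.

\step3 Assume that the restriction of $M$ lies in the thick subcategory
generated by the $N_i$. Then there are a twisted module $N$ for $\R'$, and
maps $\iota\colon M\to N$ and $\pi\colon N\to M$, such that $\pi\iota$ is
homotopic to the identity, and the matrix of $N$ is block upper triangular
with shifts of the $N_i$ on the diagonal. We omit blocks of rank zero. Choose
$s$ such that $N$ has rank $r\le s$ and involves only $N_1,\dots,N_s$. The
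\emph{type} of $N$ is the list of its diagonal blocks, with shifts taken
modulo $2$. There are at most $L_s$ types.

Evaluate all of these matrices on the probe $Y_\varphi$ of Step 2, for this
value of $s$. The matrix of $N$ becomes $D_0+D_1\vep$, where $D_0\in M_r(U)$,
and $\pi$ becomes $\pi_0+\pi_1\vep$, where $\pi_0\in U^r$. Since boundaries
act as zero,
\[ D_0D_1+D_1D_0=0\qquad\text{and}\qquad\pi_0D_1+\pi_1D_0=\Xi\pi_0 . \]
Similarly, $D_0\iota_0=0$ and $\pi_0\iota_0=1$, because $\xi$ acts as zero on
$Y$. The block diagonal part $\Delta$ of $D_1$ depends only on the type.

Let $F_i\subseteq Y^r$ be the sum of the first $i$ blocks, and set
$Z_i=F_i\cap\Ker(D_0)$ and $V_i=\pr\pi_0(Z_i)$. The matrix $X=X_s$ then
satisfies the following condition.
\begin{enumerate}
\item[($*$)] The $V_i$ exhaust $k^{2d_s}$. For each $i$ and each $y\in Z_i$,
there is $y'\in Z_i$ such that $y'-\Delta y\in F_{i-1}$ and
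$T_X\pr\pi_0(y)=\pr\pi_0(y')$.
\end{enumerate}
Indeed, the first assertion holds since $\pi_0(\Ker D_0)=Y$. For the second,
take $y'=D_1y$ and use \eqref{TX}.

\step4 It remains to choose each $X_s$ so that ($*$) fails for every type and
every pair $(D_0,\pi_0)\in M_r(U)\times U^r$. Write $d=d_s$.

Fix a type and a pair, and assume that $X$ and $X'$ both satisfy ($*$). For
$y\in Z_i$, the two resulting elements $y'$ differ by an element of
$Z_{i-1}$. Hence $(T_X-T_{X'})V_i\subseteq V_{i-1}$ for all $i$. The operator
$T_X-T_{X'}$ preserves $0\oplus k^d$, and acts there as $X-X'$. So $X-X'$ is
strictly triangular with respect to the flag $V_i\cap(0\oplus k^d)$. Thus all
solutions of ($*$) lie in an affine subspace of $M_d(k)$ of dimension at most
$d^2/2$.

If $k$ is finite, the total number of solutions is therefore at most
\[ L_s\cdot|k|^{(s^2+s)\dim U+d^2/2}, \]
which is less than $|k|^{d^2}$ by \eqref{size}.

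Now assume that $k$ is infinite. Condition ($*$) consists of inclusions
between linear subspaces, so it is preserved by passage to the algebraic
closure. There, for each type, it defines a constructible set of triples
$(D_0,\pi_0,X)$. This set has dimension at most $(s^2+s)\dim U+d^2/2<d^2$.
The solutions $X$ thus lie in a proper closed subvariety, which cannot
contain $M_d(k)$.

In both cases $X_s$ can be chosen as required. By Step 3, the resulting
module $M$ has the stated property.
\end{proof}

\section{Extensions of index prime to $p$ and central extensions}

We now explain how to place a morphism $\R'\to\R$ inside the cochain algebra
of a finite group.

\begin{Defi}\label{datum}
An \emph{extension datum} consists of the following:
\begin{enumerate}
\item[(a)] a finite $p$-group $P$, a finite group $K$, and a finite group $W$
of order prime to $p$ acting on both, such that $[P,W]=P$;
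\item[(b)] an equivariant morphism $\A'\to\A$ of finite dimensional connected
graded algebras, with zero differential, such that $(\A^{>0})^W=0$.
\end{enumerate}
We require that $\A'\to\A$ factor through $C^*(K)$ in the homotopy category
of dg algebras with $W$-action.
\end{Defi}

Given such a datum, set $H=(P\times K)\rtimes W$,
\[ \R'=\bigl(C^*(P)\otimes\A'\bigr)^W,\qquad\text{and}\qquad
\R=\bigl((C^*(P)/C^{\ge3}(P))\otimes\A\bigr)^W . \]
Both algebras are connected, and $\R$ is finite dimensional. In the next
lemma, $W$ acts on tensor products through the factor $\A$ or $\A'$.

\begin{Lem}\label{rho}
The following hold for any extension datum.
\begin{enumerate}
\item[(a)] The natural morphism $\R'\to\R$ factors through $C^*(H)$ in the
homotopy category.
\item[(b)] There is an equivariant homomorphism
\[ \rho\colon P\longrightarrow1+\bigl(\A^{>0}\otimes H^*(\Omega\R)\bigr)^0 . \]
\item[(c)] Let $Y$ be a finite dimensional graded vector space. Each
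equivariant homomorphism $\rho'\colon P\to1+(\A'^{>0}\otimes\End(Y))^0$ makes
$Y$ into a probe for $\R'$. The image of $\Omega\R'$ in $\End(Y)$ is
generated by the coefficients of the $\rho'(g)$. For each $g\in P$, the
elements $\rho(g)$ and $\rho'(g)$ have the same image in $\A\otimes\End(Y)$.
\end{enumerate}
\end{Lem}

\begin{proof}
\textbf{(a) } Let $W$ act on $H$ by conjugation. Since $|W|$ is prime to $p$,
the morphisms
\[ C^*(H)\longleftarrow C^*(H)^W\longrightarrow C^*(P\times K)^W
\longrightarrow\bigl(C^*(P)\otimes C^*(K)\bigr)^W \]
are quasi-isomorphisms, the last being dual to the shuffle map. The functor
$(C^*(P)\otimes-)^W$ preserves quasi-isomorphisms. So we can apply it to the
factorization in Definition \ref{datum}.

\noindent\textbf{(b,c) } A normalized $1$-cochain $\theta$ on $P$, with values
in a ring, satisfies the Maurer--Cartan equation exactly when
\[ \theta(gg')=\theta(g)+\theta(g')+\theta(g)\theta(g'), \]
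that is, when $1+\theta$ is a homomorphism. Thus $\rho'-1$ is a solution in
$\R'^{\ge2}\otimes\End(Y)$, and defines a probe.

Since $(\A^{>0})^W=0$, the universal solution in $\R\otimes\Omega\R$ has the
form $\theta_1+\theta_2$, where $\theta_i$ is an $i$-cochain on $P$. The
Maurer--Cartan equation says that the coefficients of $\theta_1$ are cycles
in $\Omega\R$, and that $\rho=1+\theta_1$ is a homomorphism modulo
boundaries. The image of $\rho$ modulo $\A^{>0}$ is a homomorphism which is
constant on $W$-orbits, and so is trivial on $[P,W]=P$. This proves (b). The
rest of (c) holds by the universal property of $\theta_1+\theta_2$.
\end{proof}

We now add a central subgroup of order $p$.

\begin{Prop}\label{reduce}
Fix an extension datum for which $\R'\to\R$ is rich, and set $G=C_p\times H$.
Then no countable set of objects generates $D^b(C^*(G))$.
\end{Prop}

\begin{proof}
Set $\calh=C^*(H)$, and identify $C^*(G)$ with $C^*(C_p)\otimes\calh$ up to
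quasi-isomorphism. A cocycle representing the generator of $H^2(C_p;k)$
defines a morphism $k[z]\to C^*(C_p)$, and hence a restriction functor from
$C^*(G)$-modules to $\calh[z]$-modules.

\step1 Choose homogeneous elements $\zeta_1,\dots,\zeta_m$ such that
$H^*(H;k)$ is finite over the subalgebra which they generate. Upon replacing
them by powers, we can assume that their degrees exceed the top degree of
$\R$. Since $\calh$ is an $E_\infty$-algebra, each $\zeta_i$ lifts to a class
in the Hochschild cohomology $HH^*(\calh,\calh)$, and so to a map of
bimodules. Tensoring successively with the cones of these $m$ maps defines an
exact endofunctor $\Phi$ of the derived category of $\calh[z]$.

If $X\in D^b(C^*(G))$, then the cohomology of $\Phi(X)$ is finitely generated
over $k[z,\zeta_1,\dots,\zeta_m]$, and is killed by a power of each
$\zeta_i$. Thus $\Phi(X)\in D^f(\calh[z])$.

Next, let $M$ be restricted from $\R[z]$ along the morphism of Lemma
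\ref{rho}(a). The map which $\zeta_i$ induces on $M$ depends only on the image
of $\zeta_i$ in $HH^*(\calh,\R)$. These groups vanish above the top degree of
$\R$, since the normalized bar resolution of $\calh$ has its generators in
nonnegative degrees. So each $\zeta_i$ acts as zero on $M$. Hence $\Phi(M)$
is a sum of shifts of $M$.

\step2 Let $X_1,X_2,\dots$ be objects of $D^b(C^*(G))$, and let $N_i$ be the
restriction of $\Phi(X_i)$ to $\R'[z]$. Choose $M$ as in Proposition
\ref{crit}, regard it as an $\calh[z]$-module, and set
\[ \widetilde M=C^*(C_p)\otimes^{L}_{k[z]}M . \]
This is a $C^*(G)$-module whose cohomology is free of rank two over $k[z]$.
So it lies in $D^b(C^*(G))$.

As a $k[z]$-bimodule, $C^*(C_p)$ is quasi-isomorphic to its cohomology
$k[z]\oplus k[z][-1]$, because the latter has projective dimension one. Hence
$\widetilde M$ restricts to $M\oplus M[-1]$ over $\calh[z]$.

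Assume that $\widetilde M$ lies in the thick subcategory generated by the
$X_i$. Then $\Phi(M)$, and hence $M$ by Step 1, lies in the thick subcategory
generated by the $\Phi(X_i)$. Upon restricting to $\R'[z]$, we contradict the
choice of $M$.
\end{proof}

\section{Exterior algebras from Steinberg relations}

Fix an integer $D$ with $2^D\ge p^{256}$. Let $I=\{1,2,3,4\}$, and let $J$ be
a set of $D$ further indices, all regarded as even. A pair
$(i,j)\in I\times(I\cup J)$ is called \emph{odd} if $i$ and $j$ have
different parities. We write $E_{ij}$ for the matrix units indexed by
$I\cup J$.

The next lemma shows that finitely many of the relations satisfied by the
matrices $E_{ij}t$ force infinitely many more.

\begin{Lem}\label{stein}
Assume that a graded algebra contains elements $e_{ij}$ of the same odd
degree, one for each odd pair, such that
\begin{enumerate}
\item[(R1)] $[e_{ij},e_{lh}]=0$ whenever $j\ne l$ and $h\ne i$; and
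\item[(R2)] for $h\ne i$, the element $e'_{ih}=[e_{ij},e_{jh}]$ is independent
of $j$.
\end{enumerate}
If $p=2$, assume also that $e_{ij}^2=0$, and that there are elements $f_{ij}$
such that
\begin{enumerate}
\item[(R3)] $[f_{ij},e_{lh}]=0$ whenever $j\ne l$ and $h\ne i$; and
\item[(R4)] $[f_{ij},e_{jh}]=e'_{ih}e_{ij}$ whenever $h\ne i$.
\end{enumerate}
Then there are elements $m_{lv}(r)$, for $r\ge1$, $v\in J$, and $l\in I$ with
$l\equiv r\pmod2$, such that $m_{lv}(1)=e_{lv}$ and
\begin{equation}\label{em}
[e_{ij},m_{lv}(r)]=\delta_{jl}\,m_{iv}(r+1)\qquad(i,j\in I).
\end{equation}
For odd $r$, the $m_{lv}(r)$ anticommute with each other and have square
zero.
\end{Lem}

\begin{proof}
We fix $v$, drop it from the notation, and prove \eqref{em} by induction on
$r$. When $p=2$, we prove at the same time that
\begin{equation}\label{fm}
[f_{ij},m_l(r)]=\delta_{jl}\,m_i(r+1)\,e_{ij}\qquad(i,j\in I).
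\end{equation}
For $r=1$, these are (R1)--(R4) with $h=v$, where $m_i(2)=e'_{iv}$.

Assume that they hold for $r$. Given $i$, $j$, and $l\equiv r+1$, let
$h\in I$ be the index with $h\equiv r$ and $h\notin\{i,j\}$. Then
$m_l(r+1)=[e_{lh},m_h(r)]$. Also, $e_{ij}$ and $f_{ij}$ have zero bracket with
$m_h(r)$. If $l\ne j$, they have zero bracket with $e_{lh}$ as well, and
hence with $m_l(r+1)$. If $l=j$, then
\[ [e_{ij},m_j(r+1)]=[e'_{ih},m_h(r)] . \]
In this case $h$ is determined by $i$. So the right side is independent of
$j$, and we define it to be $m_i(r+2)$. When $p=2$, (R4) gives
\[ [f_{ij},m_j(r+1)]=[e'_{ih}e_{ij},m_h(r)]=m_i(r+2)\,e_{ij}. \]
This completes the induction.

Next, we show that all brackets between the $m_{lv}(r)$ vanish. For
$r=r'=1$, we have $[m_{iv}(r),m_{lv'}(r')]=0$ by (R1). In general, choose
$j\equiv r$ with $j\ne l$. Then by \eqref{em},
\[ [m_{iv}(r+1),m_{lv'}(r')]=\bigl[e_{ij},[m_{jv}(r),m_{lv'}(r')]\bigr], \]
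and the claim follows by induction on $r+r'$. When $p$ is odd, it also shows
that those $m_{lv}(r)$ of odd degree have square zero.

When $p=2$, we prove that all $m_{lv}(r)$ have square zero, by induction on
$r$. Set $m=m_{jv}(r)$, $m'=m_{iv}(r+1)$ and $e=e_{ij}$, and assume $m^2=0$.
By \eqref{em} and \eqref{fm},
\[ 0=[f_{ij},m^2]=m'em+mm'e=m'(m'+me)+mm'e=m'^2 .\qedhere \]
\end{proof}

From now on, $\eps_1,\eps_2,\dots$ denote the $m_{lv}(r)$ for odd $r$, listed
in order of increasing $r$. For even $N$, exactly $DN$ of them have $r\le N$.
The probes will be constructed using the following estimate.

\begin{Lem}\label{coind}
Set $n=DN$. Let $\M\subseteq\G$ be finite dimensional graded algebras, where
$\G$ is a free left $\M$-module on a homogeneous basis which contains $1$ and
has at most $p^{64N}$ elements. Let $\M\to\Lambda_n$ be a surjection of
graded algebras, and set $Y=\Hom_\M(\G,\Lambda_n)$. Then there is a graded
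$\M$-linear surjection $Y\to\Lambda_n$, and the image of $\G$ in $\End(Y)$
has dimension at most $2^{3n/2}$.
\end{Lem}

\begin{proof}
The surjection is evaluation at $1$. Also, $Y$ is a free right
$\Lambda_n$-module of rank at most $p^{64N}$, and $\G$ acts by
$\Lambda_n$-linear maps. So its image has dimension at most
$p^{128N}2^n\le2^{3n/2}$.
\end{proof}

\section{Construction of the groups}

\subsection{The prime $2$}
In this subsection, $p=2$ and $k$ contains $\F=\F_{32}$. Let $O$ be the
binary octahedral group. The class in the following lemma is pulled back from
$O/SL_2(3)\cong\pi_1(BO^\wedge_2)$.

\begin{Lem}\label{octa}
There is a class $x\in H^1(O;\F_2)$ such that $1,x,x^2,x^3$ form a basis of
$H^{\le3}(O;\F_2)$, and $x^4=0$.
\end{Lem}

\begin{proof}
The group $O$ acts freely on $S^3$. The mod $2$ Euler class $e\in H^4(O)$ of
this action restricts nontrivially to the center. By the Gysin sequence,
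$H^{\le3}(O)\cong H^*(S^3/O)$, and $H^4(O)$ is spanned by $e$. The
abelianization of $O$ is $C_2$. So $H^1(O)$ is spanned by one class $x$, and
$x^2=Sq^1x\ne0$. The first assertion now follows by Poincar\'e duality.
Finally, $x^4$ is a multiple of $e$ which vanishes on the center, and is
therefore zero.
\end{proof}

Set $W=\F^\times$ and $K=\prod_{a\in W}O$, where $W$ permutes the factors by
translation. Set
\[ \A'=k[\omega]/\omega^{16}\qquad\text{and}\qquad\A=k[\omega]/\omega^4, \]
where $|\omega|=1$ and $\lambda\in W$ acts by $\omega\mapsto\lambda\omega$.
The morphism $\A'\to\A$ is the projection.

Write $x_{ij}(u)=1+uE_{ij}$. Let $P_0\le GL_{I\cup J}(\F[t]/t^{16})$ be the
$2$-group generated by the $x_{ij}(at)$, for $a\in\F$ and odd pairs $(i,j)$.
Let $\lambda\in W$ act on it by $t\mapsto\lambda t$. Finally, set
\[ P=\F[P_0]\rtimes P_0, \]
where $\F[P_0]$ is the regular representation, and $\lambda$ sends $a[g]$ to
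$\lambda a[{}^\lambda g]$.

\begin{Prop}\label{two}
These data form an extension datum, and $\R'\to\R$ is rich.
\end{Prop}

\begin{proof}
The group $P$ is generated by copies of $\F$ on which $W$ acts by scalars.
Hence $[P,W]=P$. Clearly $(\A^{>0})^W=0$.

\step1 We construct the factorization. The algebra $C^*(K)$ is equivariantly
quasi-isomorphic to $\C=\bigotimes_{a\in W}C^*(O)$. Let $x_a\in\C^1$ be the
cocycle $x$ in the $a$-th factor. The $x_a$ commute, and
$\omega=\sum_aa^{-1}x_a$ is a cocycle on which $\lambda$ acts by $\lambda$.
Also, $\omega^4=\sum_aa^{-4}x_a^4$ is a coboundary by Lemma \ref{octa}. So by
Lemma \ref{nilp}, there is an equivariant morphism $\widetilde\A_4\to\C$,
where $\widetilde\A_4$ resolves $\A'$.

Let $\overline\C$ be the quotient of $\C$ by the sum of $\C^{\ge4}$ and a
$W$-invariant complement to the cocycles in $\C^3$. Let $\A_1$ be the
polynomial algebra on the $x_a$, modulo all elements of degree at least $4$.
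By Lemma \ref{octa}, the natural morphism $\A_1\to\overline\C$ is a
quasi-isomorphism. The generators $u_j$ for $j\ge1$ have degree greater than
$3$. So the morphism $\widetilde\A_4\to\overline\C$ is equal to the composite
\[ \widetilde\A_4\longrightarrow\A'\longrightarrow\A_1\longrightarrow
\overline\C . \]
The equivariant morphism $\A_1\to\A$ which sends $x_a$ to $a\omega$ fixes
$\omega$, since $|W|$ is odd. Thus the projection $\A'\to\A$ factors through
$\C$ in the homotopy category.

\step2 We check the relations of Lemma \ref{stein} in $H^*(\Omega\R)$. Let
$\rho$ be as in Lemma \ref{rho}(b). By equivariance, there are classes
$e_{ij},f_{ij},g_{ij}$ such that
\[ \rho(x_{ij}(at))=1+a\,e_{ij}\omega+a^2f_{ij}\omega^2+a^3g_{ij}\omega^3
\qquad(a\in\F). \]
Let $w$ be the coefficient of $\omega$ in $\rho([1])$, where
$[1]\in\F[P_0]$. The $e_{ij}$ and $w$ have degree $-1$. Since $|\F|>3$, we can
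compare coefficients in identities between such expressions.

Since $x_{ij}(t)$ is an involution, $e_{ij}^2=0$. If $j\ne l$ and $h\ne i$,
then $x_{ij}(at)$ and $x_{lh}(bt)$ commute. The coefficients of $ab$ and of
$a^2b$ give (R1) and (R3). For $h\ne i$, we have
\begin{equation}\label{chev}
x_{ij}(at)\,x_{jh}(bt)=x_{ih}(abt^2)\,x_{jh}(bt)\,x_{ij}(at).
\end{equation}
Thus $x_{ih}(abt^2)$ is a commutator, and
\[ \rho(x_{ih}(abt^2))=1+ab\,[e_{ij},e_{jh}]\,\omega^2
+(a^2b\,y+ab^2y')\,\omega^3 \]
for some classes $y,y'$. The left side is independent of $j$, which proves
(R2). It is also unchanged when $(a,b)$ is replaced by
$(\lambda a,\lambda^{-1}b)$, so $y=y'=0$. Now apply $\rho$ to \eqref{chev} and
take the coefficient of $a^2b$. This gives
$f_{ij}e_{jh}=e_{jh}f_{ij}+e'_{ih}e_{ij}$, which is (R4). Lemma \ref{stein}
now provides the classes $\eps_i$.

\step3 It remains to construct the probes. Fix an even $N$, and set $n=DN$.
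Let $\mathbb U$ be the algebraic group of those matrices over $k[t]/t^{N+1}$
which are congruent to $1$ modulo $t$, and which agree with $1$ in the rows
indexed by $J$. Let $\mathbb V\le\mathbb U$ be the vector group where the
$I\times I$ block is also the identity. Let $\M\subseteq\G$ be the
distribution algebras of the fourth Frobenius kernels of $\mathbb V$ and
$\mathbb U$ (see \cite[\S\S I.7--I.9]{Ja}), graded by giving $t$ degree $-1$.

Since $\mathbb V$ has codimension $16N$, the algebra $\G$ is free over $\M$ of
rank $2^{64N}$. Also, $\M$ is the exterior algebra on the divided powers of
orders $1,2,4,8$ of the elements $E_{lv}t^r$. Define $\M\to\Lambda_n$ by
sending $E_{lv}t^r$ to $m_{lv}(r)$ when $l$ and $r$ are both odd, and all
other generators to zero. Let $Y$ be the module of Lemma \ref{coind}.

For $g(t)\in P_0$, the matrix $g(\omega t)$ is a point of $\mathbb U$ with
values in $\A'$. It lies in the fourth Frobenius kernel, since
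$\omega^{16}=0$. We thus get an equivariant homomorphism
\[ \rho_0\colon P_0\longrightarrow1+(\A'^{>0}\otimes\G)^0 . \]
Given $\varphi$, let $\G$ act diagonally on $Y\oplus Y\vep$, graded so that
$\varphi\vep$ has degree $-1$. Extend $\rho_0$ to $P$ by setting
\[ \rho'\Bigl(\sum_ga_g[g]\Bigr)
=1+\omega\sum_ga_g\,\rho_0(g)\,\varphi\vep\,\rho_0(g)^{-1}. \]
This is an equivariant homomorphism, since $\vep^2=0$. By Lemma \ref{rho}(c),
it defines a probe $Y_\varphi$. Setting $\vep=0$ gives a probe structure on
$Y$ which is independent of $\varphi$.

On $Y_\varphi$, the class $w$ acts as $\varphi\vep$, and $e_{ij}$ acts as the
element $E_{ij}t$ of the Lie algebra of $\mathbb U$. By \eqref{em},
$m_{lv}(r)$ then acts as $E_{lv}t^r\in\M$, which is zero for $r>N$. This
proves condition (iii) of Definition \ref{rich}. Conditions (i) and (ii), with
$\kappa=2^{3/2}$, follow from Lemma \ref{coind}.
\end{proof}

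\subsection{Odd primes}
When $p$ is odd, squares of odd elements are brackets, and divided powers are
not needed. Set
\[ K=(C_p)^6\qquad\text{and}\qquad W=\{\pm1\}^3\wr C_2, \]
where $W$ acts by inverting coordinates and by exchanging the first three
with the last three. Let $\A$ be the exterior algebra on
$y_1,\dots,y_6\in H^1(K;k)$. Let $\A'\subseteq\A$ be the subalgebra generated
by $\eta_1=y_1y_2y_3$ and $\eta_2=y_4y_5y_6$.

Give $t$ degree $-3$. Let $\mathfrak g$ be the graded Lie algebra over $\F_p$
spanned by the matrices $E_{ij}t^r$, for $i\in I$, $j\in I\cup J$, and $r\ge1$
with $r\equiv i-j\pmod2$. Let $\mathcal U$ be the free product of its
enveloping algebra with $\F_p[w]$, where $|w|=-3$. Using the $\F_p$-form of
$\A'$, let $P$ be the subgroup of the finite $p$-group
$1+(\A'^{>0}\otimes\mathcal U)^0$ generated by the elements $1+\eta_1X$ and
$1+\eta_2X$ for $X\in\mathcal U^{-3}$. The group $W$ acts on $P$ through
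$\A'$.

\begin{Prop}\label{odd}
These data form an extension datum, and $\R'\to\R$ is rich.
\end{Prop}

\begin{proof}
Each generator of $P$ is inverted by an element of $W$, so $[P,W]=P$. Since
$W$ contains all sign changes, $(\A^{>0})^W=0$.

\step1 If $g$ generates $C_p$, then $kC_p=k[s]/s^p$ for $s=g-g^{-1}$. Giving
$s$ weight one defines a weight grading on $C^*(C_p)$, and inversion acts in
weight $m$ by $(-1)^m$. The cohomology is spanned by classes of weight
$ap+\delta$ and degree $2a+\delta$, for $a\ge0$ and $\delta\in\{0,1\}$. The
quotient by the elements of weight at least $2$ is an exterior algebra on one
generator.

The exterior algebra on a class $\eta$ of degree $3$ has a free resolution
with generators $\eta_{(m)}$ of degree $2m+1$ for $m\ge1$, where
\[ d\eta_{(m)}=-\sum_{0<i<m}\eta_{(i)}\eta_{(m-i)}. \]
We map this to $C^*(C_p)^{\otimes3}$ by sending $\eta_{(1)}$ to $y_1y_2y_3$,
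and $\eta_{(m)}$ to an element of weight $(m,m,m)$. The obstruction for
$m\ge2$ has degree $2m+2$. It vanishes, because cohomology of this weight
occurs only when $m=ap+\delta$, and then in degree $6a+3\delta\le2m+1$.

The resulting morphism commutes with sign changes. Its composite with the
projection to the exterior algebra on $y_1,y_2,y_3$ kills $\eta_{(m)}$ for
$m\ge2$. Upon taking tensor squares, we obtain the required $W$-equivariant
factorization of $\A'\to\A$.

\step2 Let $\rho$ be as in Lemma \ref{rho}(b). The sign changes which fix
$\eta_1$ also fix $1+\eta_1X$, and their invariants in $\A$ are spanned by $1$
and $\eta_1$. So $\rho(1+\eta_1X)=1+\eta_1u(X)$ for some class $u(X)$ of
degree $-3$. By equivariance, $\rho(1+\eta_2X)=1+\eta_2u(X)$ as well.

The commutator of $1+\eta_1X$ and $1+\eta_2X'$ is $1-\eta_1\eta_2[X,X']$, and
its image under $\rho$ is $1-\eta_1\eta_2[u(X),u(X')]$. Hence $[u(X),u(X')]$
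depends only on $[X,X']$, and vanishes when the latter does. So the classes
$e_{ij}=u(E_{ij}t)$ satisfy (R1) and (R2), and Lemma \ref{stein} provides the
$\eps_i$. We write $w$ for $u(w)$.

\step3 Fix an even $N$, and set $n=DN$. The quotient $\mathfrak g_N$ of
$k\otimes\mathfrak g$ by the terms with $r>N$ is a restricted Lie
superalgebra of matrices. The terms with $j\in J$ span an abelian ideal of
codimension $8N$, on which the $p$-th power map is zero. Let $\M\subseteq\G$
be the restricted enveloping algebras of this ideal and of $\mathfrak g_N$.
By the Poincar\'e--Birkhoff--Witt theorem, $\G$ is free over $\M$ of rank at
most $p^{8N}$. Killing the even elements of the ideal defines a surjection
$\M\to\Lambda_n$. Let $Y$ be the module of Lemma \ref{coind}.

Given $\varphi$, make $Y\oplus Y\vep$ into a graded $\mathcal U$-module, where
$\mathfrak g$ acts diagonally and $w$ acts as $\varphi\vep$. The inclusion
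$P\subseteq\A'\otimes\mathcal U$ and Lemma \ref{rho}(c) make this into a probe
$Y_\varphi$, on which $u(X)$ acts as $X$. In particular, $m_{lv}(r)$ acts as
$E_{lv}t^r$. Conditions (i)--(iii) of Definition \ref{rich} now follow, with
$\kappa=2^{3/2}$, exactly as in Proposition \ref{two}.
\end{proof}

\subsection{The main theorem}
The groups $P$, $K$ and $W$ constructed above are solvable, and do not depend
on $k$.

\begin{Thm}\label{main}
Set $G=C_p\times((P\times K)\rtimes W)$, with $P$, $K$ and $W$ as above. Then
for every field $k$ of characteristic $p$, the category $D^b(C^*(BG;k))$ is
not generated by any countable set of objects.
\end{Thm}

\begin{proof}
If $p$ is odd, or if $k$ contains $\F_{32}$, this follows from Propositions
\ref{reduce}, \ref{two} and \ref{odd}.

Otherwise, let $k'$ be a finite separable extension of $k$ which contains
$\F_{32}$. Each object $X$ of $D^b(C^*(BG;k'))$ restricts to an object of
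$D^b(C^*(BG;k))$, and is a direct summand of $k'\otimes_kX$. So a countable
generating set over $k$ would induce one over $k'$, and this has just been
excluded.
\end{proof}

\section{Extensions of $p$-power index}

For any $p$-local finite group $(S,\calf,\call)$, the cohomology of
$|\call|\pcom$ is noetherian by \cite[Theorem 5.8]{BLO}. We define the bounded
derived category of its cochains as we did for groups.

We need the following result from \cite[Theorems 2.5 and 4.4]{BCGLO}. The
group $\pi_1(|\call|\pcom)$ is a finite $p$-group, and the classifying space
of each $p$-local finite subgroup of $p$-power index is homotopy equivalent
to a connected covering space of $|\call|\pcom$.

\begin{Thm}\label{p-index}
Let $(S_0,\calf_0,\call_0)$ be a $p$-local finite subgroup of $p$-power index
in $(S,\calf,\call)$. If $D^b(C^*(|\call|\pcom;k))$ is generated by a
countable set of objects, then so is $D^b(C^*(|\call_0|\pcom;k))$.
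\end{Thm}

\begin{proof}
By the result just quoted, $|\call_0|\pcom\to|\call|\pcom$ is a composite of
regular coverings of degree $p$. So it suffices to consider one such covering
$\widetilde Z\to Z$, where $H^*(Z;k)$ is noetherian. Set $\R=C^*(Z;k)$ and
$\widetilde\R=C^*(\widetilde Z;k)$.

We have $\widetilde\R\simeq C^*(Z;k[C_p])$, and the local system $k[C_p]$ has
a finite filtration with trivial quotients. Hence $\widetilde\R$ is built
from finitely many copies of $\R$. It follows that $H^*(\widetilde Z;k)$ is
finite over $H^*(Z;k)$, and that restriction and extension of scalars both
preserve the bounded derived categories. The same filtration shows that the
natural map
\[ \widetilde\R\otimes^L_\R\widetilde\R\longrightarrow
C^*(\widetilde Z\times_Z\widetilde Z;k) \]
is an equivalence of bimodules. The diagonal is a connected component of the
fiber product. So each $\widetilde\R$-module $X$ is a direct summand of
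$\widetilde\R\otimes^L_\R X$. Thus if the objects $X_i$ generate $D^b(\R)$,
then the objects $\widetilde\R\otimes^L_\R X_i$ generate $D^b(\widetilde\R)$.
\end{proof}

The classifying space of the $p$-local finite group of $G$ is $BG\pcom$, and
$C^*(BG\pcom;k)\simeq C^*(G)$. Theorem \ref{ThB} therefore follows from
Theorems \ref{main} and \ref{p-index}. For example, the conclusion of Theorem
\ref{ThA} holds for $Q\times H$, for every nontrivial finite $p$-group $Q$.

\end{document}
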